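\documentclass[a4paper,twoside]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{stmaryrd}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\dbrac}[1]{{\llbracket #1 \rrbracket}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Coincidence of mesh patterns is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two permutation patterns are \emph{coincident} if the same permutations avoid
them. The translations between the different pattern criteria for factorial and
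Gorenstein Schubert varieties are coincidences of \emph{mesh patterns}, and a
series of increasingly strong \emph{shading lemmas} has been developed to
recognize such coincidences. We prove that no algorithm recognizes all of them,
even when the two patterns differ in a single box. Hence every effective system
of shading lemmas is incomplete, and there is no computable bound on the length
of a shortest permutation that separates two mesh patterns. The proof encodes
the unavoidability of an arbitrary finite set of mesh patterns in one box of one
pattern. We also show that it is undecidable whether two finite lists of the
\emph{interval patterns} of Woo and Yong (2008) select the same Schubert
varieties.
\end{abstract}

\maketitle

\section{Introduction}

We prove that there is no algorithm which decides whether two given mesh
patterns are avoided by the same permutations. Patterns with this property are
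called \emph{coincident}. They appear whenever one property of permutations has
been described in two ways. For instance, the criteria of Bousquet-M\'elou and
Butler~\cite{BB} for a Schubert variety to be factorial, and of Woo and
Yong~\cite{WY06} for it to be Gorenstein, involve barred and Bruhat-restricted
patterns. \'Ulfarsson~\cite{U} exchanged these for bivincular patterns and
placed all of them among the mesh patterns of Br\"and\'en and
Claesson~\cite{BC}. Each of his exchanges is a coincidence of two mesh patterns,
proved by repeatedly replacing one entry of an occurrence by a better one.

Table~\ref{table} compares our results with what was known about recognizing
coincidences in general.

\begin{table}[ht]
\caption{Recognizing coincidences}
\label{table}
\begin{tabular}{lll}
\hline\noalign{\smallskip}
Objects compared & Answer & Reference\\
\noalign{\smallskip}\hline\noalign{\smallskip}
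a mesh pattern and a classical pattern & explicit criterion & \cite{T}\\
two vincular patterns & explicit criterion & \cite{CTU}\\
two mesh patterns of length at most $3$ & classified & \cite{BGMU}\\
two mesh patterns & undecidable & Theorem~\ref{thm:main}\\
two finite sets of interval patterns & undecidable & Theorem~\ref{thm:interval}\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

The Shading Lemma of Hilmarsson, J\'onsd\'ottir, Sigur\dh ard\'ottir,
Vi\dh arsd\'ottir and \'Ulfarsson~\cite{H} gives conditions under which one more
box of a mesh pattern may be shaded without changing its avoiders.
Tenner~\cite{T} determined when all of the shading is superfluous. Claesson,
Tenner and \'Ulfarsson~\cite{CTU} found a necessary condition for coincidence,
showed that it is sufficient for vincular patterns but not in general, and
strengthened the Shading Lemma. Bean, Gudmundsson, Magnusson and
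\'Ulfarsson~\cite{BGMU} developed these lemmas into the Shading Algorithm and
completed the classification in length three, where one case still had to be
done by hand. Coincidences of boxed patterns were recently studied by Kitaev,
Qiu and Xu~\cite{KQX}.

We show that this line of work cannot end in a complete effective criterion.
The very question addressed by the Shading Lemma, whether one given box may be
shaded, is undecidable (Theorem~\ref{thm:main}), and the true coincidences
cannot even be listed by a machine (Corollary~\ref{cor:main}).

Undecidability has been met before in the study of finite \emph{sets} of
patterns; see Garrabrant and Pak~\cite{GP} and Braunfeld~\cite{B}. With a set of
mesh patterns one can give each rule of a computation its own pattern, and this
part of our argument is routine. The difficulty is to make do with one pattern
on each side. The two must have the same underlying permutation, and any
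auxiliary points that we need must be forced into existence by the pattern
itself. Our main construction, Theorem~\ref{thm:reduction}, turns any finite set
$\cF$ of mesh patterns into two mesh patterns that differ in one box and are
coincident exactly when every permutation contains a member of $\cF$. Its
elementary step, moving a point to an extreme point of an adjacent box, comes
from~\cite{U,H,BGMU}. The idea of packing a disjunction of tests into one
pattern was used for patterns in words by Jiang, Salomaa, Salomaa and
Yu~\cite{JSSY}.

Finally we return to Schubert varieties. Woo and Yong~\cite{WY08} showed that
interval patterns govern their singularities in great generality, and comparing
lists of patterns is a substantial part of the classification of local complete
intersections by \'Ulfarsson and Woo~\cite{UW}. By a separate and shorter
argument we show that no algorithm can compare arbitrary finite lists of
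interval patterns (Theorem~\ref{thm:interval}).

\section{Three kinds of patterns}

Permutations are non-empty, are written in one-line notation, and are identified
with their diagrams. In the direct sum $\sigma\oplus\tau$ the diagram of $\tau$
lies north-east of that of $\sigma$, and in the skew sum $\sigma\ominus\tau$ it
lies south-east. We write $\dbrac{a,b}=\{a,\dotsc,b\}$, which is empty if $a>b$.

\subsection{Mesh patterns}
The horizontal and vertical lines through the points of $p\in S_k$ cut the plane
into \emph{boxes}, indexed by $\dbrac{0,k}\times\dbrac{0,k}$. A \emph{mesh
pattern}~\cite{BC} is a pair $(p,R)$, where $R$ is a set of boxes, said to be
\emph{shaded}. A classical occurrence of $p$ in $\pi$ assigns to every box a
\emph{region} of the diagram of $\pi$. It is an occurrence of $(p,R)$ if the
regions of the shaded boxes contain no point of $\pi$. The pattern is
\emph{bivincular} if $R$ is a union of full rows and columns of boxes. Such a
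shading requires certain entries to be adjacent, or extreme, in position or in
value.

Two patterns are \emph{coincident} if they are avoided by the same permutations.
A set of patterns is \emph{unavoidable} if every permutation contains one of its
members.

\subsection{Interval patterns}
As in~\cite{U} we use the reversed Bruhat order, graded by the number
$\ell(\pi)$ of non-inversions. Reversing all permutations gives the convention
of~\cite{WY08}. Let $p\leq q$. By \cite[Lemma 2.1]{WY08}, which may be taken as
the definition, $\pi$ contains the \emph{interval pattern} $[p,q]$ if it has an
occurrence of $q$ such that rearranging these entries into the order of $p$
lowers $\ell(\pi)$ by exactly $\ell(q)-\ell(p)$. The interval $[q,q]$ is the
classical pattern $q$. We need only the following intervals.

\begin{lemma}\label{lem:pairs}
Choose disjoint increasing pairs of entries of $q$, and let $p$ be obtained by
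swapping each pair. Then $\pi$ contains $[p,q]$ if and only if it has an
occurrence of $q$ such that no entry outside the occurrence lies in a rectangle
spanned by one of the pairs.
\end{lemma}

\begin{proof}
Each swap goes down in the order, so $p\leq q$. An entry outside the occurrence
loses exactly two non-inversions for each of the rectangles that contains it.
\end{proof}

\subsection{Gridded patterns}
A \emph{grid} is a finite set of \emph{columns} and a finite set of \emph{rows}.
Both are called \emph{strips}, and a column and a row meet in a \emph{cell}. A
\emph{gridded permutation} is a finite set of points, each assigned to a cell,
with a linear order $<_s$ on the points of each strip $s$. We say ``left'' and
``right'' in a column, ``below'' and ``above'' in a row, and ``before'' and
``after'' in either.

The points of a gridded permutation $V$ cut every strip into gaps. A \emph{box}
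of $V$ is a gap of a column together with a gap of a row. A \emph{gridded
pattern} is a pair $(V,R)$, where $R$ is a set of shaded boxes, and the points
of $V$ are then called \emph{variables}. Let $G$ be a gridded permutation on the
same grid and let $f\colon V\to G$ preserve cells and strict orders. The
\emph{region} of a box consists of the points of $G$ in its cell that lie
strictly between the images of the variables bounding the box. We call $f$ an
\emph{occurrence} if all shaded regions are empty. Coincidence and bivincular
patterns are defined as before. When we add strips to a grid, the new cells are
unshaded unless we say otherwise.

\begin{lemma}\label{lem:frame}
From two gridded patterns that differ in the shading of one box, one can compute
two mesh patterns that differ in the shading of one box, and that are coincident
if and only if the gridded patterns are.
\end{lemma}

\begin{proof}
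Suppose there are $c$ columns and $d$ rows. Draw $V$ with the columns side by
side and the rows on top of one another. Below everything add $c$ increasing
points, one at the left edge of each column. To the left of everything add $d$
increasing points, one at the lower edge of each row. This gives a permutation
$p$. Let $R_0$ be the set of boxes $(i,j)$ with $i\leq d$ or $j\leq c$. The
other boxes of $p$ are those of $V$.

In an occurrence of $(p,R_0)$ in $\pi$, the added points must go to the first
$d$ entries and the smallest $c$ entries. The lines through them organize all
other entries of $\pi$ into a gridded permutation $G$, which does not depend on
the occurrence. Every $G$ containing a copy of $V$ arises in this way. For any
$R$, the occurrences of $(p,R_0\cup R)$ in $\pi$ are exactly those of $(V,R)$
in $G$.
\end{proof}

\begin{example}\label{ex:pull}
Let $y_2<y_1$ be two variables in one column and in different rows, and shade
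the box directly north-east of $y_2$. Then the box north-east of $y_1$ may be
shaded as well. Indeed, if its region is not empty, move $y_1$ to the rightmost
point of that region. This widens the region north-east of $y_2$. If a point
appears there, move $y_2$ to the highest such point. Observe that $y_2$ then
lands to the right of the original $y_1$. So if both steps are needed, the two
original points are left behind and other variables could use them.
\end{example}

\section{From games to coincidences}

We now build a language in which coincidence problems can be programmed. We are
given an occurrence of a pattern and a few spare points, and we try to find
another occurrence with prescribed properties.

\subsection{Games}
Let $(V,R)$ be a gridded pattern in which some strips are declared
\emph{one-way}. Some variables may be declared switches or forks, subject to the
following rules.
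\begin{itemize}
\item A \emph{switch} $t$ is the last variable in both of its strips. One of
these, its \emph{own} strip, is one-way and contains no other variable. The
switch comes with one \emph{spare} $t^+$, a new point in its cell that lies
after $t$ in both strips. A switch is \emph{free} if both of its strips qualify
as its own.

\item A \emph{fork} $v$ is the only variable in its column, which is one-way,
and in its row, which is not. It comes with two spares $v^\uparrow$ and
$v^\downarrow$ in its cell, with $v<v^\uparrow<v^\downarrow$ in the column and
$v^\downarrow<v<v^\uparrow$ in the row.

\item The cells of switches and forks contain no shading.
\end{itemize}
Let $V^+$ be the gridded permutation formed by the variables and the spares. A
\emph{position} is a gridded permutation $G\supseteq V^+$ such that the
inclusion of $V$ is an occurrence of $(V,R)$. We say that this occurrence has
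every variable \emph{at rest}. We compare another occurrence $f$ with it by two
kinds of \emph{atoms}:
\begin{align*}
&\text{\emph{stay atoms}:} && f(v)\leq_s v, \quad\text{or}\quad f(v)\geq_s v;\\
&\text{\emph{jump atoms}:} && f(v)\geq_s w, \quad\text{where $s$ is one-way,
$w\in V^+$ and $v<_s w$.}
\end{align*}
For a switch, ``$t$ is \emph{off}'' is the stay atom $f(t)\leq t$ and ``$t$ is
\emph{on}'' is the jump atom $f(t)\geq t^+$, both in its own strip. For a free
switch either strip may be used.

A \emph{move} is an occurrence $f$ such that $f(v)\geq_s v$ for every variable
$v$ of every one-way strip $s$, and which sends each switch and each fork to
itself or to one of its spares.

\begin{definition}
A \emph{game} consists of the data above and a \emph{goal}, which is a formula
built from atoms with ``and'' and ``or''. The game is \emph{won} if in every
position some move satisfies the goal. It is \emph{lost} if there is a position
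in which no occurrence satisfies the goal and the spares are \emph{outermost}.
This last condition means that each $t^+$ is the last point of both its strips,
and that each pair $v^\uparrow,v^\downarrow$ consists of the last two points of
its column and the two extreme points of its row.
\end{definition}

We do not claim that every game is won or lost. Our reductions will preserve
each of the two properties separately.

\subsection{Simple games}
A \emph{clause} is a formula ``$S$ or $J$'', with $S$ a stay atom and $J$ a jump
atom. A game is \emph{simple} if its goal is a conjunction of clauses and of one
atom ``$\rho$ is on'', where $\rho$ is a free switch. In the next proof the
spares are supplied by a long version of Example~\ref{ex:pull}.

\begin{proposition}\label{prop:simple}
From a simple game one can compute gridded patterns $P$ and $P'$, where $P'$ is
$P$ with one more box shaded, that are coincident if the game is won and are not
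coincident if it is lost.
\end{proposition}

\begin{proof}
\emph{Preparation.} Replace every clause ``$S$ or $J$'' by the three clauses
\[
S\text{ or $t$ is on},\qquad \text{$t$ is off or $t'$ is on},\qquad
\text{$t'$ is off or }J,
\]
where $t$ and $t'$ are new free switches on new strips. A won game stays won. A
lost game stays lost, as we see by adding only the new switches and their spares
to the losing position. We can choose the strips of the new atoms so that every
clause involves one column and one row. Each clause then determines a cell.
These cells are distinct and contain no variables, no shading, and no points of
the losing position, if there is one.

\emph{The variables.} Each strip has a lower and an upper \emph{end}. Consider
the complete bipartite graph between ends of columns and ends of rows. Regard a
spare $t^+$ as the edge between the upper ends of its two strips. For a fork,
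regard $v^\downarrow,v^\uparrow$ as the path from the lower end of its row,
through the upper end of its column, to the upper end of its row. These paths
are disjoint. Using upper ends of new strips, join them into a single path
\[
E_0,E_1,\dotsc,E_m
\]
in which any two of the old paths are separated by a new end, each
$v^\downarrow$ precedes its $v^\uparrow$, and $E_0$, $E_{m-1}$, $E_m$ are new.

Add to $V$ variables $y_1,\dotsc,y_m$, with $y_i$ in the cell determined by
$E_{i-1}$ and $E_i$. At each end they lie further out than all variables of $V$,
and at $E_i$ the variable $y_i$ is further out than $y_{i+1}$. Each spare is
identified with the $y_i$ of its edge. This agrees with the orders of $V^+$.

\emph{The shading.} Replace ``$\rho$ is on'' by the clause
\begin{equation}\label{eq:root}
f(y_m)\leq y_m \text{ in the strip of $E_m$,\quad or\quad $\rho$ is on},
\end{equation}
using the strip of $\rho$ that crosses the strip of $E_m$. This clause also has
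a cell of its own, without variables. The pattern $P'$ has three kinds of
shading.
\begin{enumerate}
\item The shading $R$, subdivided by the new variables where necessary.

\item The \emph{front box} $F_i$ of each $y_i$. This is the box in the cell of
$y_i$ that touches $y_i$ and lies further out towards both $E_{i-1}$ and $E_i$.
Its region depends only on the images of $y_i$ and, if $i>1$, of $y_{i-1}$.

\item In the cell of each clause ``$f(d)\leq_s d$ or $f(v)\geq_{s'}w$'', all
boxes after $w$ in $s'$, and all boxes that are both after $v$ in $s'$ and
before $d$ in $s$. For the opposite stay atom, reverse the order of $s$, here
and below.
\end{enumerate}
The pattern $P$ is obtained by leaving $F_1$ unshaded.

If the regions in (3) are empty at rest, then they are empty for every $f$ that
satisfies the clause and has $f(v)\geq_{s'}v$ and $f(w)\geq_{s'}w$. Indeed, the
first of the two regions shrinks. The second shrinks if the stay atom holds, and
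it lies inside the original first region if the jump atom holds.

\emph{Suppose the game is won.} Let $G$ contain $P$, and identify the variables
with the points of an occurrence. We must find an occurrence of $P'$. For
$i=1,2,\dotsc,m$ in turn, stop if the current region of $F_i$ is empty, and
otherwise move $y_i$ to the point $y_i'$ of that region which is furthest
towards $E_i$. This step preserves all orders, empties $F_i$, and affects no
other front box except $F_{i+1}$. It does not affect (1). Spares move only
upwards in one-way strips, and all stay atoms hold until $y_m$ moves, so until
then the regions in (3) remain empty. Thus if the process stops, we have found
$P'$.

Suppose that all the $y_i$ have moved. For $0<i<m$ the point $y_{i+1}'$ is
further towards $E_i$ than $y_i$. To see this, note that $F_{i+1}$ was empty at
rest, and that $y'_{i+1}\neq y_i$: the variables $y_i$ and $y_{i+1}$ share a
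cell only when they are $v^\downarrow$ and $v^\uparrow$, and then $y_i$ is below
$y_{i+1}$ while $y'_{i+1}$ is above it.

The points of $G$ in the cells of the game form a position. Take a move $f$ that
satisfies the goal, and extend it by $f(y_i)=y_i'$. At an end $E_i$ of an old
strip, the outermost variable of $V$ is a switch or a fork. Its image is no
further out than $y_i$, so it is short of $y_{i+1}'$. Hence $f$ preserves all
orders. The regions in (1) and (2) are empty, and so are those in (3), since all
clauses hold. So $f$ is an occurrence of $P'$.

\emph{Suppose the game is lost.} Let $G_0$ be a losing position. Add those $y_i$
that are not spares, and add one more point $y_i'$ to the cell of each $y_i$.
Since the spares are outermost, we can arrange that the four outermost points at
$E_i$, listed from the inside out, are
\[
y_{i+1},\quad y_i,\quad y_{i+1}',\quad y_i',
\]
where undefined terms are omitted for $i=0,m$. Then, for every clause as in (3),
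put a point in its cell directly after $d$ in $s$ and directly before $w$ in
$s'$. Such points are ordered arbitrarily among themselves if they compete for
the same place. In the resulting gridded permutation $G$, the inclusion is an
occurrence of $P$.

Assume that $f$ is an occurrence of $P'$ in $G$. Then $f(y_i)=y_i'$ for all $i$,
by induction: otherwise $y_i'$ would lie in the region of $F_i$. Consequently
$f$ maps $V$ into $G_0$ and is an occurrence of $(V,R)$ there. If a clause
failed, the point in its cell would be before $f(d)$ and after $f(v)$, and so in
a shaded region. Thus all clauses hold, and \eqref{eq:root} shows that $\rho$ is
on. This contradicts the choice of $G_0$. Hence $G$ contains $P$ and avoids $P'$.
\end{proof}

\subsection{Arbitrary goals}
Clauses are implications. To express a general goal we also need alternatives,
and pairs of jumps that exclude each other. Forks provide the former. For
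switches $t,t',t''$ and a new fork $v$ with column $X$ and row $Y$, the clauses
\[
\text{$t$ is off or }f(v)\geq_X v^\uparrow,\qquad
f(v)\leq_Y v\text{ or $t'$ is on},\qquad
f(v)\geq_Y v\text{ or $t''$ is on}
\]
express the rule ``if $t$ is on, then so is $t'$ or $t''$''. More precisely, any
on/off setting that obeys the rule extends to a placement of $v$ that satisfies
the clauses. Conversely, if the cell of $v$ contains only $v$ and its spares,
then the clauses imply the rule. With more forks and free switches we express in
the same sense the rule ``if $t$ is on, then so is one of $t_1,\dotsc,t_k$'',
which we write as $t\to\{t_1,\dotsc,t_k\}$.

\begin{proposition}\label{prop:goals}
From any game one can compute a simple game that is won if the given game is
won, and lost if the given game is lost.
\end{proposition}

\begin{proof}
Write the goal as a disjunction of \emph{options} $O_1,\dotsc,O_k$, each a
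conjunction of atoms. On new one-way strips add free switches
$\rho,\mu,t_1,\dotsc,t_k$ and variables $v_1,\dotsc,v_k$. Add a switch $r_i$ to
the right of $v_i$ in its column and a switch $s_i$ above $v_i$ in its row, each
with a new own strip. In the cell of $v_i$, shade the box north-east of $v_i$
that is bounded by $r_i$ and $s_i$. The new goal says that $\rho$ is on and that
\begin{enumerate}
\item $\rho\to\{r_1,s_1,\dotsc,r_k,s_k\}$;
\item $f(v_i)\leq v_i$ in its column, or $\mu$ is on;
\item $\mu\to\{t_1,\dotsc,t_k\}$;
\item $t_i$ is off, or $f(v_i)\geq r_i$ in its column;
\item $t_i$ is off, or $J$, for every jump atom $J$ of $O_i$;
\item $S$, or $f(v_i)\geq s_i$ in its row, for every stay atom $S$ of $O_i$.
\end{enumerate}
Here $i$ runs through $\dbrac{1,k}$.

Suppose that the given game is won, and consider a position of the new one. If
some $r_i$ or $s_i$ can be turned on while the box of $v_i$ stays empty, then we
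turn on that switch and $\rho$, and move what is needed for (1). With everything
else at rest, the goal holds. Otherwise, each time we turn on one of $r_i$ and
$s_i$ the region of this box acquires a point, and we can empty it again by
moving $v_i$ to its rightmost point. The region was empty at rest, so this gives
$f(v_i)>r_i$ if we turned on $r_i$, and $f(v_i)>s_i$ if we turned on $s_i$. Now
take a move of the given game that satisfies some $O_j$. Turn on $\rho$, $\mu$,
$t_j$, $r_j$ and all $s_i$ with $i\neq j$, move the $v_i$ as described, and move
what is needed for (1) and (3). Then (1)--(6) hold.

Suppose that the given game is lost. To a losing position add the new variables
and spares, and two points $\alpha_i,\beta_i$ in the cell of each $v_i$, with
\[
v_i<\beta_i<r_i<\alpha_i<r_i^+\text{ in the column},\qquad
v_i<\alpha_i<s_i<\beta_i<s_i^+\text{ in the row}.
\]
The spares are outermost. Assume that an occurrence $f$ satisfies the new goal.
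By (1) some $r_i$ or $s_i$ is on. Then $v_i$ is not at rest, for otherwise
$\alpha_i$ or $\beta_i$ would lie in its shaded region. By (2) and (3) some
$t_j$ is on. By (4) we have $f(v_j)=\alpha_j$, which is below $s_j$. Now (5) and
(6) show that $f$ satisfies $O_j$, a contradiction.
\end{proof}

\section{From unavoidable sets to games}

A game provides very few spares in each strip, while we will need room to move a
whole pattern. We therefore use the goal to force more points into existence:
their absence will be one of the ways to win.

\subsection{Rulers}
Let $X$ be a one-way column and let $N\geq2$. To put a \emph{ruler} on $X$, add
variables
\[
w_1<w_0<\ell_0<\ell_1<\dotsb<\ell_N
\]
to the right of all variables of $X$. Each $\ell_i$ lies in a new row $Y_i$,
which is not one-way, below a new switch $u_i$ that has a new own column. For
$i=0,1$ the variable $w_i$ lies in $Y_i$, below $\ell_i$. In the cell of
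$\ell_i$, shade the boxes that are
\begin{center}
right of $\ell_i$, \quad left of $\ell_{i+1}$, \quad below $u_i$, \quad and
above $w_i$.
\end{center}
Conditions that mention $\ell_{N+1}$, or $w_i$ with $i\geq2$, are void, here and
below. A ruler on a row is defined symmetrically.

Fix a position. For $0\leq b\leq N$, the \emph{zone} $Z_b$ is the part of $X$
strictly between the points $\ell_b$ and $\ell_{b+1}$. For
$I\subseteq\dbrac{0,N}$ define a placement $f_I$ of the ruler as follows. Send
$u_i$ to $u_i^+$ for $i\in I$, and leave the other $u_i$, as well as $w_0$ and
$w_1$, at rest. Then, for $i=N,\dotsc,0$, let $f_I(\ell_i)$ be the rightmost
point in the cell of $\ell_i$ that is left of $f_I(\ell_{i+1})$, below
$f_I(u_i)$ and above $w_i$.

The point $\ell_i$ itself qualifies, so $f_I(\ell_i)$ exists and is weakly to
the right of $\ell_i$. Thus $f_I$ is a move of the ruler, considered on its own.
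It is the only occurrence of the ruler with these images of the $u_i$ and $w_i$.
Note that $f_I(\ell_i)$ depends only on $I\cap\dbrac{i,N}$, and equals $\ell_i$
if this set is empty. For $0\leq i\leq b\leq N$ put
\[
A_i^b=f_{\dbrac{i,b}}(\ell_i),\qquad
B_i^b=f_{\dbrac{i+1,b}}(\ell_i),\qquad
C_i^b=f_{\dbrac{i+2,b}}(\ell_i).
\]
In particular $B_b^b=\ell_b$ and $C_{b-1}^b=\ell_{b-1}$. We call the ruler
\emph{good} in this position if, for all $b$,
\begin{equation}\label{eq:good}
\begin{aligned}
&A_i^b\text{ is above }\ell_i &&\text{for } i\leq b,\\
&B_i^b\text{ is below }\ell_i &&\text{for } i\leq b-1,\\
&C_i^b\text{ is above }\ell_i &&\text{for } i\leq b-2.
\end{aligned}
\end{equation}
Each of these requirements concerns one point $f_I(\ell_i)$. Its \emph{failure
option} is the conjunction of the following atoms: $u_j$ is on for $j\in I$ and
off for $j\notin I$; $f(w_0)\leq_X w_0$ and $f(w_1)\leq_X w_1$; and the stay
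atom for $\ell_i$ in $Y_i$ that negates the requirement. If the ruler is not
good, then some $f_I$ satisfies a failure option.

\begin{lemma}\label{lem:good}
If the ruler is good and $2\leq b\leq N$, then it has a move that sends $w_0$
and $w_1$ into $Z_b$ and leaves $\ell_{b+1},\dotsc,\ell_N$ at rest.
\end{lemma}

\begin{proof}
We drop the superscript $b$. The point $A_i$ is the rightmost point of a set
that contains $B_i$. Since $A_i$ is above $\ell_i$ and $B_i$ is not, we get
$B_i<_X A_i$.

Let $i<b$, and consider the points in the cell of $\ell_i$ that are below $u_i$
and above $w_i$. Among them, $B_i$ is the rightmost one left of $A_{i+1}$, and
$C_i$ is the rightmost one left of $B_{i+1}$. They differ, because $B_i$ is
below $\ell_i$ and $C_i$ is not. As $B_{i+1}<_X A_{i+1}$, this forces
$B_i>_X B_{i+1}$. In the column $X$ we therefore have
\[
\ell_b=B_b<\dotsb<B_1<B_0<A_0<A_1<\dotsb<A_b<\ell_{b+1}.
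\]
The move $f_{\dbrac{0,b}}$ sends $\ell_i$ to $A_i$ for $i\leq b$. Modify it by
sending $w_i$ to $B_i$ for $i=0,1$. This preserves all orders, and it only
shrinks the shaded regions.
\end{proof}

We also need one explicit good ruler. In the \emph{standard ruler}, the cell of
$u_i$ contains only $u_i$ and $u_i^+$. In each zone $Z_b$ we put, from left to
right, new points named
\begin{equation}\label{eq:standard}
C_0^b,\dotsc,C_{b-2}^b,\quad B_{b-1}^b,\dotsc,B_0^b,\quad A_0^b,\dotsc,A_b^b,
\end{equation}
where a point with subscript $i$ belongs to $Y_i$. The row $Y_i$ is ordered so
that
\[
w_i<\text{all }B_i^b<\ell_i<\text{all }C_i^b<u_i<\text{all }A_i^b<u_i^+.
\]
The only point of $Y_i$ in $Z_i$ is $A_i^i$, so the shaded regions are empty at
rest. For $b\geq2$, the \emph{centre} of $Z_b$ is the part of $X$ between
$B_1^b$ and $B_0^b$.

\begin{lemma}\label{lem:standard}
In the standard ruler no occurrence satisfies a failure option. If an occurrence
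sends $w_1$ and $w_0$ into $Z_b$, where $b\geq2$, then their images enclose the
centre of $Z_b$.
\end{lemma}

\begin{proof}
By downward induction on $i$, the points named in \eqref{eq:standard} are the
points $A_i^b,B_i^b,C_i^b$ defined by the maps $f_I$. So \eqref{eq:good} holds.
An occurrence that satisfies a failure option has $w_0$ and $w_1$ at rest, since
they are leftmost in their cells. It therefore equals the relevant $f_I$, which
contradicts \eqref{eq:good}.

The points of $Y_0$ and $Y_1$ in $Z_b$ come in the order
$C_0^b,C_1^b,B_1^b,B_0^b,A_0^b,A_1^b$, with $C_1^b$ absent if $b=2$. Since
$f(w_1)<_X f(w_0)$, we have $f(w_1)\neq A_1^b$ and $f(w_0)\neq C_0^b$.
\end{proof}

\subsection{The game of a set of patterns}
Let $\cF=\{M_1,\dotsc,M_k\}$ be a non-empty set of mesh patterns. Put
$\widehat M_i=1\ominus M_i\ominus1$, where the shading of $M_i$ is confined to
the rectangle spanned by the two new points, and let
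\[
L=\widehat M_1\ominus\dotsb\ominus\widehat M_k,
\]
with no further shading. Let $\lambda$ be the underlying permutation of $L$ and
let $n$ be its length. List all permutations of length $n+1$ as
$q_1,\dotsc,q_m$, and put $\tau_g=q_{g+1}\oplus\dotsb\oplus q_m\oplus1$ for
$0\leq g\leq m$. Define a mesh pattern $K$ and a permutation $\theta$ by
\[
K=L\oplus\tau_0,\qquad
\theta=(\lambda\ominus321\ominus\lambda)\oplus(\tau_0\ominus\dotsb\ominus\tau_m).
\]
The plan is to force a copy of $\theta$ and to look for some $M_i$ around the
middle entry of the $321$. The two copies of $\lambda$ accommodate the other
$\widehat M_j$, and the $q_g$ detect unwanted points in these copies.

Place $K$ in the \emph{main cell}, where a one-way column $X$ meets a one-way
row $Y$. Put rulers on $X$ and on $Y$, with $N=|\theta|+2$, and use primes for
the ruler on $Y$. Shade two more boxes in the main cell: the \emph{window},
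bounded by $w_1,w_0,w_1',w_0'$, and the \emph{corner}, which is right of
$\ell_N$ and above $\ell_N'$.

The \emph{site} of the entry $(j,\theta(j))$ is the rectangle
$Z_{j+1}\times Z'_{\theta(j)+1}$ in the main cell. The \emph{blocks} of $\theta$
are the two copies of $\lambda$ and the $\tau_g$. The \emph{area} of a block is
the smallest rectangle that contains the sites of its entries. A variable of $K$
\emph{reaches} an entry, or a block, if its image is north-east of the lower
left corner of the site, or of the area. This is a conjunction of two jump
atoms.

The goal is the disjunction of the following options.
\begin{enumerate}
\item The failure options of both rulers.

\item For each site $Z_b\times Z'_c$, the option
\[
f(w_1)\geq_X\ell_b,\quad f(\ell_{b+1})\leq_X\ell_{b+1},\quad
f(w_1')\geq_Y\ell'_c,\quad f(\ell'_{c+1})\leq_Y\ell'_{c+1}.
\]

\item For each $g\in\dbrac{1,m}$ and each of the two blocks $\lambda$: the
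variables of $q_g$ reach that block, and the variables of $K$ after $q_g$ reach
the block $\tau_g$.

\item For each $i\in\dbrac{1,k}$: the first and last variables of
$\widehat M_i$ reach the first and last entries of the $321$, respectively, and
the variables of $K$ after $L$ reach the block $\tau_0$.
\end{enumerate}

\begin{proposition}\label{prop:game}
This game is won if $\cF$ is unavoidable, and lost otherwise.
\end{proposition}

\begin{proof}
Suppose that $\cF$ is unavoidable and consider a position. Moves of the rulers
only shrink the region of the corner, so it always stays empty.

If a ruler is not good, we apply a suitable $f_I$ to it and leave everything
else at rest. The window does not change, and an option (1) holds. So assume
that both rulers are good. If a site is empty, we use Lemma~\ref{lem:good} to
move the window into it, with $K$ at rest, and an option (2) holds.

So assume that every site contains a point, and choose one in each. The chosen
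points form a copy of $\theta$. Use Lemma~\ref{lem:good} to move the window into
$Z_N\times Z'_N$. This is the region of the corner at rest, so it is empty. The
variables of both rulers now lie beyond all sites, and it remains to place $K$.

If the area of one of the blocks $\lambda$ contains $n+1$ points, they form some
$q_g$. Send the variables of $q_g$ to them, send the later variables of $K$ to
the chosen copy of $\tau_g$, and leave the earlier ones at rest. An option (3)
holds.

Otherwise the two areas contain only the chosen points. Let $\alpha$ and
$\omega$ be the chosen points for the first and last entries of the $321$. The
points of the main cell inside the rectangle spanned by $\alpha$ and $\omega$
form a non-empty permutation, which has an occurrence of some $M_i$. Send
$\widehat M_i$ to this occurrence together with $\alpha$ and $\omega$. Send each
$\widehat M_j$ with $j<i$ to its copy in the first block $\lambda$, and each one
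with $j>i$ to its copy in the second. Send the remaining variables of $K$ to the
chosen copy of $\tau_0$. All shaded regions are empty, and an option (4) holds.
So the game is won.

Now suppose that $\sigma$ avoids $\cF$. Make both rulers standard. In the main
cell put the variables of $K$ and one point in each site, in the centres of its
two zones. Then replace the middle point of the $321$ by a copy of $\sigma$,
still inside these centres. This is a position with outermost spares. By
Lemma~\ref{lem:standard} no occurrence satisfies an option (1). An option (2)
would put $w_1,w_0$ in $Z_b$ and $w'_1,w'_0$ in $Z'_c$, and by the same lemma
the window would contain a point.

Assume that an occurrence satisfies an option (3), or an option (4), in which
case we put $g=0$. The only points north-east of the lower left corner of the
area of $\tau_g$ are the points of that block. There are exactly as many of them
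as there are variables required to reach it. These variables therefore fill the
block, and all earlier variables of $K$ are sent south-west of it. In particular
none of them is sent into any block $\tau_h$.

In case (3), this leaves only $n$ possible images for the $n+1$ variables of
$q_g$, which is absurd. In case (4), the first and last variables of
$\widehat M_i$ must go to the first and last points of the $321$. Their
rectangle contains exactly the copy of $\sigma$, so $\sigma$ contains $M_i$, a
contradiction. So the game is lost.
\end{proof}

Combining Propositions~\ref{prop:game}, \ref{prop:goals} and \ref{prop:simple}
with Lemma~\ref{lem:frame}, we obtain:

\begin{theorem}\label{thm:reduction}
From a non-empty finite set $\cF$ of mesh patterns one can compute a mesh
pattern $(p,R)$ and a box $\beta\notin R$ such that $(p,R)$ and
$(p,R\cup\{\beta\})$ are coincident if and only if $\cF$ is unavoidable.
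\end{theorem}

\section{Undecidability for mesh patterns and interval patterns}

\subsection{Mesh patterns}
An instance of \emph{Post's correspondence problem} is a list
$(\varphi_1,\psi_1),\dotsc,(\varphi_k,\psi_k)$ of pairs of non-empty words. A
\emph{solution} is a non-empty sequence $i_1,\dotsc,i_r$ with
$\varphi_{i_1}\dotsm\varphi_{i_r}=\psi_{i_1}\dotsm\psi_{i_r}$. Post~\cite{P}
proved that the existence of a solution is undecidable. Encodings of this
problem by two linear orders are familiar in logic; see for example
Manuel~\cite{M}. We use the following one.

\begin{lemma}\label{lem:post}
From an instance one can compute a finite set $\Gamma$ of bivincular patterns on
the $2\times2$ grid such that some non-empty gridded permutation avoids $\Gamma$
if and only if the instance has a solution. Every cell of a gridded permutation
that avoids $\Gamma$ is increasing.
\end{lemma}

\begin{proof}
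Name the cells
$\left(\begin{smallmatrix}\sfa&\sfb\\ \sfd&\sfc\end{smallmatrix}\right)$, so that
every strip spells a word in these letters. We impose the following conditions
on a non-empty gridded permutation.
\begin{enumerate}
\item Every cell is increasing.

\item The left column spells a product of words $\sfa\sfd^{\,i}$ with
$1\leq i\leq k$. We give the first and last points of such a factor the
\emph{type} $i$.

\item The top row does not begin with $\sfb$. In it, each $\sfa$ of type $i$ is
followed by a run of exactly $|\psi_i|$ letters $\sfb$. We label them by the
letters of $\psi_i$.

\item The bottom row does not begin with $\sfc$. In it, each $\sfd$ of type $i$
is followed by a run of exactly $|\varphi_i|$ letters $\sfc$, and no other
$\sfd$ is followed by a $\sfc$. We label the run by the letters of $\varphi_i$.

\item The right column spells a product of words $\sfc\sfb$, and the two points
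of each factor have equal labels.
\end{enumerate}
Under these conditions the cell $\sfa$ is non-empty. Let $i_1,\dotsc,i_r$ be the
types of its points. Since the cells are increasing, the labels in $\sfc$ spell
$\varphi_{i_1}\dotsm\varphi_{i_r}$ and those in $\sfb$ spell
$\psi_{i_1}\dotsm\psi_{i_r}$. By (5) we have a solution. Conversely, a solution
prescribes the four words, and they define a gridded permutation with increasing
cells that satisfies (1)--(5).

The first condition to fail always has a witness of bounded size. For (1) it is
a decreasing pair. A type is read from at most $k+2$ consecutive points of the
left column, possibly together with the fact that the last of them ends the
column. A label is read from a bounded number of consecutive points of a row and
one type. A failure of (2)--(5) is shown by a bounded number of consecutive
points of one strip, possibly at its beginning or end, and at most two such
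readings. Listing all ways in which the points of a witness can be identified
and ordered gives the set $\Gamma$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is no algorithm that, given a mesh pattern $(p,R)$ and a box $\beta$,
decides whether $(p,R)$ and $(p,R\cup\{\beta\})$ are coincident. In particular,
coincidence of two mesh patterns is undecidable.
\end{theorem}

\begin{proof}
Let $\pi\neq21$ be a permutation with $\pi(1)\neq1$. The horizontal line through
its first entry and the vertical line through its smallest entry make the other
entries into a non-empty gridded permutation on the $2\times2$ grid. Every such
gridded permutation arises in this way.

Given an instance of Post's problem, add these two points to each member of
$\Gamma$, and require them to be first and smallest. Being adjacent or extreme
in a strip then becomes a bivincular condition on $\pi$. Let $\cF$ consist of
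the resulting patterns and of two bivincular patterns that detect $\pi(1)=1$ and
$\pi=21$. By Lemma~\ref{lem:post}, $\cF$ is unavoidable exactly when the
instance has no solution. Now apply Theorem~\ref{thm:reduction}.
\end{proof}

\begin{corollary}\label{cor:main}
The following statements hold, even for pairs of mesh patterns that differ in
one box.
\begin{enumerate}
\item There is no computable function $h$ such that any two non-coincident mesh
patterns of length $k$ are separated by a permutation of length at most $h(k)$.

\item The coincident pairs are not recursively enumerable. Thus every sound
system of rules with mechanically checkable derivations fails to derive some
coincidence.

\item If ZFC is consistent, then some true coincidence has no proof in ZFC.
\end{enumerate}
\end{corollary}

\begin{proof}
Whether a given permutation separates two patterns is a finite check. So a bound
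as in (1) would decide coincidence. So would an enumeration as in (2), run in
parallel with a search for a separating permutation. Finally, ZFC refutes every
false coincidence by the same finite check. If it is consistent, it therefore
proves only true ones, and (3) follows from (2).
\end{proof}

\subsection{Interval patterns and Schubert varieties}
A set of interval patterns \emph{selects} the Schubert varieties $X_\pi$ for
which $\pi$ avoids all of its members. Interval patterns cannot directly require
two entries to be adjacent in position or in value. They can, however, require
entries to be consecutive in an increasing chain, and by Lemma~\ref{lem:post}
this is enough.

\begin{theorem}\label{thm:interval}
There is no algorithm that decides whether two finite sets of interval patterns
select the same Schubert varieties. This remains true if the second set is
obtained from the first by adding one fixed classical pattern.
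\end{theorem}

\begin{proof}
Let $\Theta$ be obtained from $15372648$ by inflating every entry to a
decreasing block of length $65$. Let $m_j$ be the middle entry of the block that
replaces $j$. An occurrence of $\Theta$ in $\pi$ determines four disjoint open
rectangles $\sfa,\sfb,\sfc,\sfd$, spanned by the images of
\[
(m_5,m_7),\qquad (m_6,m_8),\qquad (m_2,m_4),\qquad (m_1,m_3),
\]
respectively. The entries of $\pi$ in these rectangles form a gridded
permutation $G$ on the $2\times2$ grid, in which columns are ordered by position
and rows by value.

Let $\Gamma$ come from an instance of Post's problem. We construct a finite set
$\cH$ of interval patterns such that $\pi$ avoids $\cH$ if and only if, for
every occurrence of $\Theta$, the gridded permutation $G$ is non-empty and
avoids $\Gamma$. One pattern as in Lemma~\ref{lem:pairs} excludes an empty $G$.
Finitely many classical patterns exclude a decreasing pair in a cell. We may
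then assume that each cell, together with the two entries that span it, is an
increasing chain. We regard those two entries as lying at the ends of the strips
of the cell.

A bivincular requirement says that an open interval of a strip contains no point
of either of its two cells. For each cell this is certified by two consecutive
members of its chain that enclose the interval. So an occurrence of a member of
$\Gamma$ is certified by the relative order of the occurrence of $\Theta$ and a
bounded number of further entries, together with the fact that certain pairs are
consecutive in their chains. Merge overlapping pairs into disjoint runs. The
members of a run are consecutive exactly when the rectangle spanned by the first
and the last contains nothing but the other members. By Lemma~\ref{lem:pairs},
each of the finitely many possible certificates is an interval pattern. Adding
them completes $\cH$.

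If the instance has no solution, then every permutation that avoids $\cH$ also
avoids $\Theta$. If it has a solution, take a non-empty $G$ that avoids
$\Gamma$, and form $\pi$ by inserting $G$ into $\Theta$ as follows. In position,
the left column goes between the blocks $5$ and $3$, and the right column
between $6$ and $4$. In value, the bottom row goes between the blocks $2$ and
$3$, and the top row between $6$ and $7$.

We claim that every occurrence of $\Theta$ in $\pi$ determines this same $G$. A
decreasing sequence uses at most four points of $G$, so the occurrence uses at
most $32$ of them. Hence each of the eight blocks of $\pi$ receives at least
$33$ entries of $\Theta$. These entries are consecutive in both position and
value in $\Theta$. No two neighbours in $15372648$ differ by one, so they lie in
a single block of $\Theta$, and they include its middle entry. Thus every block
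of $\pi$ receives one of the $m_j$, and comparing positions shows that block $j$
receives $m_j$. The claim follows, and so $\pi$ avoids $\cH$ and contains
$\Theta$.

Therefore $\cH$ and $\cH\cup\{\Theta\}$ select the same Schubert varieties if
and only if the instance has no solution.
\end{proof}

This theorem concerns the language of interval patterns as a whole. We do not
claim that the sets $\cH$ come from natural properties of singularities.

Figure~\ref{fig:hierarchy} shows the status of the coincidence problem for two
single patterns in part of the hierarchy of~\cite{U}. Marked mesh patterns
include mesh patterns, so Theorem~\ref{thm:main} applies to them as well. Our
construction relies on shading that is neither bivincular nor of interval type,
and it leaves these two cases open.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\node (mm) at (0,4) {marked mesh: undecidable};
\node (m) at (0,3) {mesh: undecidable};
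\node (b) at (-2,2) {bivincular: ?};
\node (i) at (2,2) {interval: ?};
\node (v) at (-2,1) {vincular: decidable};
\node (c) at (0,0) {classical: decidable};
\draw (mm) -- (m) -- (b) -- (v) -- (c);
\draw (m) -- (i) -- (c);
\end{tikzpicture}
\caption{Coincidence of two single patterns of each kind}
\label{fig:hierarchy}
\end{figure}

\end{document}
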